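\documentclass[12pt,oneside]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\edet}{e^{\mathrm{det}}}
\newcommand{\eran}{e^{\mathrm{ran}}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Random sections and randomized optimization]{Random sections and the power of randomization\\ in global optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare deterministic and randomized algorithms that use $n$ function values to maximize a function from a convex and symmetric class. Krieg recently showed that randomization can reduce the error by a factor $n^{3/2-o(1)}$ and that the exponent cannot exceed $2$, and he asked whether $3/2$ is optimal. We prove that the optimal exponent is $2$, both for computing the supremum and for finding a maximizer. The gain is also visible in the order of convergence: for every $\alpha\ge3$ there is a single class whose minimal errors satisfy
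\[
 \edet_n\asymp n^{-\alpha}
 \qquad\text{and}\qquad
 \eran_n\preccurlyeq n^{-\alpha-2+1/\alpha}.
\]
We further show that $\edet_n\le Cn^6\,\eran_n$ holds for the supremum on every convex and symmetric class, with the same $n$ on both sides. Our algorithm combines the bound of Hinrichs, Krieg, Novak, Prochno and Ullrich on random sections of ellipsoids with adaptive sparse recovery and a preconditioned Chebyshev iteration.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Suppose that we want to maximize a bounded function $f$ and may evaluate it at $n$ points. All we know in advance is that $f$ lies in a given convex and symmetric class $F$. How much do we gain if the points may be chosen at random? Let $\edet_n$ and $\eran_n$ be the smallest worst case errors of deterministic and of randomized algorithms. We construct classes for which
\[
 \edet_m\ge\frac16
 \qquad\text{and}\qquad
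 \eran_n\le C\Big(\frac mn\Big)^{3/2}\,\frac{\ln^{11}n}{n^2},
\]
where $n\le m\le n^{3/2}$. Thus randomization can gain a factor $n^{2-o(1)}$, even against deterministic algorithms with the larger budget $m=n^{1+o(1)}$. The exponent $2$ is best possible.

For deterministic algorithms on such classes, optimization is essentially as hard as uniform approximation, and adaption is of little use, see Wasilkowski~\cite{Wa84} and Novak~\cite{No88}. The gain of randomization for linear problems was studied by Krieg, Novak and Ullrich~\cite{KNU25}. The work closest to ours is the recent paper~\cite{Kr26} of Krieg on optimization. It shows that the exponent of the gain is at most $2$, and that a gain $n^{3/2-o(1)}$ occurs for certain classes depending on $n$ \cite[Theorems~1.1 and~1.2]{Kr26}. It also contains a conjecture which would imply that
\begin{equation}\label{eq:conj}
 \edet_m\le n^{3/2+o(1)}\,\eran_n
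 \qquad\text{for}\quad m\ge n^{1+o(1)}
\end{equation}
on all convex and symmetric classes, see Open Problem~7.1 there. Open Problems~7.2--7.4 ask for a polynomial bound in the case $m=n$, for the gain on a class that does not depend on $n$, and for the maximal gain if a maximizer has to be found. We answer these questions for algorithms that use function values. In particular, \eqref{eq:conj} is false for them.

One step of our algorithm uses the upper bound in the dichotomy for sections of ellipsoids found by Hinrichs, Krieg, Novak, Prochno and Ullrich~\cite{HKNPU}. For an ellipsoid with semi-axes $\sigma$, a random section of codimension $q$ has radius at most of order $\|\sigma\|_2/\sqrt q$. If this quantity is much larger than $\sigma_1$, then $q$ random measurements do not even reveal one coordinate. In our problem, randomized algorithms can use the first effect, while deterministic algorithms face a round ball, where an effect similar to the second occurs for every choice of measurements.

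Let us describe this, ignoring logarithms. The unknown is a symmetric $k\times k$ matrix $X$ from the Frobenius unit ball, with $k$ of order $\sqrt n$. The supremum to be computed is
\[
 \max\big\{\|X\|_\infty,\ k^{-1/2}\|X\|_{\op}\big\},
\]
where $\|X\|_\infty$ is the largest modulus of a coordinate and $\|X\|_\op$ is the spectral norm. A deterministic algorithm misses a coordinate of constant size. A randomized algorithm finds the largest coordinate exactly whenever the first term dominates. For the second term it proceeds in three steps. First, it uses side information, which is worthless to deterministic algorithms, to find $X$ up to a remainder of Frobenius norm $n^{-1/2}$. Second, it takes a random section of the ellipsoid defined by this remainder, after which the unknown part has spectral norm $n^{-1/2}k^{-1/2}$. Third, it uses the known part as a preconditioner in $k$ steps of a Chebyshev iteration, which gains a factor $k^{-2}$. The resulting error is $k^{-1/2}\cdot n^{-1/2}k^{-1/2}\cdot k^{-2}\approx n^{-2}$.

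\begin{rem}
The individual tools are known. Adaptive sparse recovery is due to Indyk, Price and Woodruff~\cite{IPW11}, and was used for separation results in information-based complexity by Kunsch, Novak and Wnuk~\cite{KNW24}. Our first step combines it with Maurey's empirical method and with random rescaling as in~\cite{AKO11}. As an algorithm, the second step is the randomized range finder, see~\cite{HMT11}. The quadratic convergence of Krylov methods with a random start goes back to Kuczy\'nski and Wo\'zniakowski~\cite{KW92}, and preconditioned variants appear in~\cite{MS93}. Our contribution is a class on which all these gains multiply.
\end{rem}

\begin{rem}\label{rem:all}
The gain $n^{2-o(1)}$ is a statement about function values. Our lower bound for deterministic algorithms does not extend to arbitrary linear functionals, and we do not determine the optimal exponent in that model. The general bounds of Theorem~\ref{thm:general} hold in both models.
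\end{rem}

Section~\ref{sec:results} contains the definitions and the precise statements. In Section~\ref{sec:proofs} we construct the classes and prove Theorems~\ref{thm:main} and~\ref{thm:single}. Section~\ref{sec:limits} treats the bounds that hold for all classes.

\section{Problem and results}\label{sec:results}

\noindent
Let $D$ be a nonempty set and let $B(D)$ be the space of bounded real functions on $D$ with the supremum norm. A \emph{class} is a nonempty convex set $F\subseteq B(D)$ with $F=-F$. We put
\[
 S(f)=\sup_{x\in D}f(x).
\]
A deterministic algorithm of cost $n$ evaluates $f$ at no more than $n$ points, each of which may depend on the values seen before. For the problem $S$ it returns a number $a$, and its error at $f$ is $|S(f)-a|$. For the problem $\OPT$ it returns a point $x\in D$, and its error at $f$ is $S(f)-f(x)$.

A randomized algorithm of cost $n$ is a random choice of such an algorithm, and its error at $f$ is the expected error. As usual, we assume that, on finite-dimensional subspaces of $B(D)$, all choices depend measurably on the random element and on the observed values. For $P\in\{S,\OPT\}$ we write $\edet_n(P,F)$ and $\eran_n(P,F)$ for the infimum, over the respective algorithms of cost $n$, of the supremum of the error over $f\in F$. Evaluating $f$ at the returned point shows that
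\begin{equation}\label{eq:SvsOPT}
 \edet_{n+1}(S,F)\le \edet_n(\OPT,F)
 \qquad\text{and}\qquad
 \eran_{n+1}(S,F)\le \eran_n(\OPT,F).
\end{equation}
The letters $c$ and $C$ denote positive absolute constants whose values may change. The symbols $\preccurlyeq$ and $\asymp$ stand for inequalities and equivalences up to constants independent of $n$.

\begin{thm}\label{thm:main}
For all integers $n\ge2$ and $n\le m\le n^{3/2}$ there are $d\in\IN$, a compact set $D\subset\IR^d$ and a class $F$ of linear functions on $D$ such that, for $P\in\{S,\OPT\}$,
\[
 \edet_m(P,F)\ge\frac16
 \qquad\text{and}\qquad
 \eran_n(P,F)\le C\Big(\frac mn\Big)^{3/2}\,\frac{\ln^{11}n}{n^2}.
\]
\end{thm}

Hence the inequality in \eqref{eq:conj} fails even for $m=\lfloor n^{\beta}\rfloor$ with any fixed $1\le\beta<4/3$. The classes of Theorem~\ref{thm:main} can be glued together at a small loss in the exponent.

\begin{thm}\label{thm:single}
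For every $\alpha\ge3$ there is a class $F$ such that, for $P\in\{S,\OPT\}$,
\[
 \edet_n(P,F)\asymp n^{-\alpha}
 \qquad\text{and}\qquad
 \eran_n(P,F)\preccurlyeq n^{-\alpha-2+1/\alpha}.
\]
\end{thm}

In the opposite direction we have two estimates. The first one needs no oversampling and answers \cite[Open Problem~7.2]{Kr26}. The exponent $2$ in the second one is due to Krieg~\cite{Kr26}. We include a proof of the version that we need.

\begin{thm}\label{thm:general}
For every class $F$ and every $n\in\IN$ the following hold.
\begin{enumerate}
\item[(i)] $\edet_n(S,F)\le C\,n^6\,\eran_n(S,F)$.
\item[(ii)] If $m\ge Cn\ln(n+1)$ and $P\in\{S,\OPT\}$, then
\[
 \edet_m(P,F)\le C\,n^2\ln(n+1)\,\eran_n(P,F).
\]
\end{enumerate}
\end{thm}

The three theorems immediately give the maximal gain. Here the order of convergence of a sequence $(a_n)$ is the supremum of all $\beta\ge0$ with $a_n\preccurlyeq n^{-\beta}$.

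\begin{cor}
Let $P\in\{S,\OPT\}$. If $Cn\ln(n+1)\le m_n\le n^{1+o(1)}$, then
\[
 \sup_F\ \frac{\edet_{m_n}(P,F)}{\eran_n(P,F)}=n^{2+o(1)},
\]
where $F$ ranges over all classes with $0<\eran_n(P,F)<\infty$. Moreover, over all classes with finite orders of convergence, the supremum of the difference between the randomized and the deterministic order equals $2$.
\end{cor}

\section{The Proofs}\label{sec:proofs}

\noindent
We rely on two published results.
\begin{itemize}
\item \emph{Random sections of ellipsoids} (a consequence of \cite[Theorem~3]{HKNPU}). Let $\mathcal E\subset\IR^k$ be a centered, possibly degenerate ellipsoid with semi-axes $\sigma$. Let $G\in\IR^{q\times k}$, $q\ge4$, have independent standard Gaussian entries. With probability at least $1-2e^{-q/100}$,
\begin{equation}\label{eq:section}
 \sup\big\{\|x\|_2\colon x\in\mathcal E,\ Gx=0\big\}\le\frac{221}{\sqrt q}\,\|\sigma\|_2 .
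\end{equation}
\item \emph{Recovery of a dominant coordinate} \cite[Section~3]{IPW11}. There is an absolute constant $C_0>1$ and, for every $N\ge16$, a randomized algorithm that takes at most $C\ln\ln N$ adaptive linear measurements of $z\in\IR^N$ and returns an index. If $z_j\ne0$ and $|z_j|\ge C_0(\sum_{i\ne j}z_i^2)^{1/2}$, then this index is $j$ with probability at least $1/2$.
\end{itemize}

We first define the classes. They depend on an integer $k\ge2$ and on $\kappa,\theta\in(0,1]$. Let $\mathbb S$ be the space of real symmetric $k\times k$ matrices with the Frobenius inner product and norm $\|\cdot\|_2$. Its dimension is $M=k(k+1)/2$. We fix an orthonormal basis $E_1,\dots,E_M$ and put $\|X\|_\infty=\max_i|\langle X,E_i\rangle|$.

Let $N=5^M$ and let $X_1,\dots,X_N$ be a $1/2$-net of the unit sphere of $\mathbb S$, with repetitions allowed. Define
\[
 T\colon\IR^N\to\mathbb S,\qquad Ty=\sum_{j=1}^Ny_jX_j .
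\]
We have $\max_j\langle Y,X_j\rangle\ge1/2$ for every unit vector $Y\in\mathbb S$. Comparing support functions, we get
\begin{equation}\label{eq:net}
 \{X\in\mathbb S\colon\|X\|_2\le1/2\}\subseteq\{Ty\colon\|y\|_1\le1\}.
\end{equation}

Put $R=M^2$ and $d=M+RN$, and write $\IR^d$ as the orthogonal sum of $\mathbb S$ and $R$ copies of $\IR^N$. The domain is $D=D_0\cup D_1\cup\dots\cup D_R$, where
\[
 D_0=\operatorname{conv}\big(\{\pm E_i\colon i\le M\}\cup\{\pm\kappa\,uu^\top\colon u\in\IR^k,\ \|u\|_2=1\}\big)\subset\mathbb S
\]
and $D_r$ is the cube $[-\theta,\theta]^N$ in the $r$th copy of $\IR^N$. The class $F(k,\kappa,\theta)$ consists of the functions $f_\xi=\langle\xi,\cdot\rangle$ on $D$ for which $\xi=(X,y^1,\dots,y^R)$ satisfies
\begin{equation}\label{eq:class}
 \|X\|_2\le1,\qquad \max_{r\le R}\|y^r\|_1\le1,\qquad \sum_{r=1}^R\|X-Ty^r\|_2\le M .
\end{equation}
This set is convex and symmetric, and
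\begin{equation}\label{eq:sup}
 S(f_\xi)=\max\Big\{\|X\|_\infty,\ \kappa\|X\|_\op,\ \theta\max_{r\le R}\|y^r\|_1\Big\}\in[0,1].
\end{equation}
Each of the sets $D_0,\dots,D_R$ is a neighborhood of the origin in its summand. Therefore one function value provides an arbitrary linear measurement of $X$, or of a single vector $y^r$. The vectors $y^r$ are the side information. By \eqref{eq:class}, most of them describe $X$ accurately, but any $M$ of them may be erased.

\subsection{The Upper Bound}

We start with the usual hashing argument, which passes from one dominant coordinate to all large coordinates.

\begin{lemma}\label{lem:heavy}
Let $N\ge16$ and $s\ge2$. There is a randomized algorithm that takes at most $Cs\ln s\,\ln\ln N$ linear measurements of $z\in\IR^N$ and returns a list of at most $Cs\ln s$ indices $j$, together with the values $z_j$, such that the following holds. If $\tau>0$ and
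\[
 \sum_{i=1}^N\min\{z_i^2,\tau^2\}\le s\tau^2,
\]
then, with probability at least $0.99$, the list contains all $j$ with $|z_j|\ge\tau$. The algorithm does not depend on $\tau$.
\end{lemma}

\begin{proof}
Distribute the indices independently and uniformly among $\lceil2C_0^2s\rceil$ buckets. Apply the algorithm of \cite{IPW11} to the restriction of $z$ to each bucket, and measure the returned coordinates.

Fix $j$ with $|z_j|\ge\tau$. By Markov's inequality, with probability at least $1/2$ the sum of $\min\{z_i^2,\tau^2\}$ over the other indices in the bucket of $j$ is at most $\tau^2/C_0^2$. In this case each of these minima equals $z_i^2$, so $j$ is dominant in its bucket. Hence $j$ is found with probability at least $1/4$. There are at most $s$ such indices $j$. Thus $\lceil4\ln(100s)\rceil$ independent repetitions find all of them with probability at least $0.99$.
\end{proof}

This allows us to turn the side information into a first approximation.

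\begin{lemma}\label{lem:coarse}
Let $s\ge2$. There is a randomized algorithm that takes at most $Cs\ln s\,\ln\ln N$ linear measurements of a vector $y\in\IR^N$ with $\|y\|_1\le1$ and returns $Z\in\mathbb S$ such that $\|Ty-Z\|_2\le10/\sqrt s$ with probability at least $0.97$.
\end{lemma}

\begin{proof}
Draw $U_1,\dots,U_N$ independently and uniformly from $(0,1]$, and put $z_j=y_j/U_j$ and $\tau=1/s$. Linear measurements of $z$ are linear measurements of $y$. The set $J=\{j\colon|z_j|\ge\tau\}$ contains each $j$ independently with probability $p_j=\min\{1,s|y_j|\}$. Hence $Z=\sum_{j\in J}p_j^{-1}y_jX_j$ has mean $Ty$, and
\[
 \IE\|Z-Ty\|_2^2=\sum_{j\colon 0<p_j<1}y_j^2\,\frac{1-p_j}{p_j}\le\frac1s .
\]
So $\|Z-Ty\|_2\le10/\sqrt s$ with probability at least $0.99$.

It remains to compute $Z$. For all $a\ge0$ we have $\int_0^1\min\{a^2/u^2,1\}\,\mathrm du\le2a$. Taking $a=s|y_j|$ gives $\IE\sum_j\min\{z_j^2,\tau^2\}\le2s\tau^2$. This sum is therefore at most $200s\tau^2$ with probability at least $0.99$. We apply Lemma~\ref{lem:heavy} with $200s$ in place of $s$ and keep the listed indices with $|z_j|\ge\tau$. With probability at least $0.98$ this yields $J$ and the values $y_j$ for $j\in J$, and thus $Z$.
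\end{proof}

The next proposition is the central step. Its error bound depends only on the distance between $X$ and the known approximation, and not on the size of $X$.

\begin{prop}\label{prop:eigen}
Let $600\le q\le k$ be integers, and let $Z\in\mathbb S$ and $\eta>0$ be given. There is a randomized algorithm that computes at most $Cq\ln^2k$ products of an unknown $X\in\mathbb S$ with vectors and returns a unit vector $u$. If $\|X-Z\|_2\le\eta$, then, with probability at least $0.98$,
\[
 u^\top Xu\ge\lambda_{\max}(X)-442\,\eta\,q^{-5/2}.
\]
\end{prop}

\begin{proof}
\emph{Part 1: a random section.} Put $W=X-Z$ and draw a standard Gaussian matrix $G\in\IR^{q\times k}$. With $q$ products we compute $WG^\top$, and hence the orthogonal projection $\Pi$ onto its range. With at most $q$ further products we compute $W\Pi$. Since $W$ is symmetric, we now know
\[
 Y=Z+W\Pi+\Pi W-\Pi W\Pi,
 \qquad\text{and}\qquad X-Y=(I-\Pi)W(I-\Pi).
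\]
Let $\mathcal E$ be the image of the Euclidean unit ball under $W$. Its semi-axes satisfy $\|\sigma\|_2=\|W\|_2\le\eta$. If $\|v\|_2\le1$ and $\Pi v=0$, then $Wv\in\mathcal E$ and $GWv=(WG^\top)^\top v=0$. Thus \eqref{eq:section} shows that, with probability at least $1-2e^{-6}\ge0.99$,
\begin{equation}\label{eq:rho}
 \|X-Y\|_\op\le\|W(I-\Pi)\|_\op\le\varrho:=221\,\eta/\sqrt q .
\end{equation}
We assume \eqref{eq:rho} in the rest of the analysis. Put $\lambda^*=\lambda_{\max}(X)$, $\mu=\lambda_{\max}(Y)$ and $\delta=q^{-2}$. The number $\mu$ is known, and $|\lambda^*-\mu|\le\varrho$.

\emph{Part 2: a test at level $\lambda\ge\mu-\varrho$.} Consider
\[
 B=(\lambda+2\varrho)I-Y,\qquad Q=X-Y+2\varrho I,\qquad A=B^{-1/2}QB^{-1/2}.
\]
The matrix $B$ is known and positive definite. The eigenvalues of $Q$ lie in $[\varrho,3\varrho]$, and $Q-B=X-\lambda I$. A product with $A$ costs one product with $X$. Let $p$ be the Chebyshev polynomial of the first kind of degree $t=\lceil7q\ln k\rceil$. We draw $w$ uniformly from the unit sphere of $\IR^k$ and compute, with $t+1$ products,
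\[
 v=p(2A-I)w,\qquad u=B^{-1/2}v,\qquad u^\top(X-\lambda I)u=v^\top(A-I)v .
\]
The test \emph{passes} if the last number is positive. In this case $u$ has Rayleigh quotient larger than $\lambda$ with respect to $X$.

We claim that the test passes with probability at least $1-k^{-3/2}$ if $\lambda\le\lambda^*-\delta\varrho$. Indeed, a unit eigenvector $u_*$ of $X$ for $\lambda^*$ then satisfies $u_*^\top(Q-B)u_*\ge\delta\varrho$. In particular $u_*^\top Bu_*\le3\varrho$, and so
\[
 \lambda_{\max}(A)\ge\frac{u_*^\top Qu_*}{u_*^\top Bu_*}\ge1+\gamma,\qquad\gamma:=\frac{\delta}{3}.
\]
Let $a_1\ge\dots\ge a_k>0$ be the eigenvalues of $A$, and let $w_i$ be the coordinates of $w$ in a corresponding orthonormal eigenbasis. The density of $w_1$ is bounded by $\sqrt k/2$, so $|w_1|\ge k^{-2}$ with probability at least $1-k^{-3/2}$. We have $|p|\le1$ on $[-1,1]$, the polynomial $p$ increases on $[1,\infty)$, and
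\[
 p(1+2\gamma)\ge\tfrac12(1+2\sqrt\gamma)^t\ge\tfrac12e^{t\sqrt\gamma}\ge\tfrac12k^4 .
\]
If $|w_1|\ge k^{-2}$, we therefore obtain
\[
 v^\top(A-I)v=\sum_{i=1}^k(a_i-1)\,p(2a_i-1)^2\,w_i^2
 \ge\frac{\gamma k^4}{4}-1\ge\frac{k^2}{12}-1>0 .
\]
This proves the claim.

\emph{Part 3: bisection.} We maintain an interval $[a,b]$ and a unit vector with Rayleigh quotient at least $a$. We start with $[\mu-\varrho,\mu+\varrho]$ and an eigenvector of $Y$ for $\mu$. In each round we run the test at the midpoint $\lambda$, with a new vector $w$. If it passes, we replace $a$ by $\lambda$ and store $u/\|u\|_2$. Otherwise we replace $b$ by $\lambda$.

After $\lceil\log_2(2q^2)\rceil$ rounds we have $b-a\le\delta\varrho$. By Part~2, the inequality $\lambda^*\le b+\delta\varrho$ is preserved in all rounds, except with probability at most $\lceil\log_2(2k^2)\rceil k^{-3/2}\le0.01$. If it is preserved, the stored vector has Rayleigh quotient at least $\lambda^*-2\delta\varrho$, and $2\delta\varrho=442\,\eta\,q^{-5/2}$. The total number of products is at most $Cq\ln^2k$.
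\end{proof}

We can now assemble the algorithm.

\begin{prop}\label{prop:upper}
There is an absolute constant $C_1\ge1$ with the following property. Let $F=F(k,\kappa,\theta)$ and let $s$ be an integer with $\max\{600k,\,k/\kappa^2\}\le s\le k^2$. Then, for all $n\ge C_1s\ln^3k$,
\[
 \eran_n(\OPT,F)\le\theta+C\kappa\,k^{5/2}s^{-3}.
\]
\end{prop}

\begin{proof}
The assumptions imply $k\ge600$. Let $f=f_\xi$ with $\xi$ as in \eqref{eq:class}. One run of the algorithm produces candidate points in three steps.

First, choose $r\in\{1,\dots,R\}$ uniformly at random and apply Lemma~\ref{lem:coarse} to $y^r$. By \eqref{eq:class} we have $\IE\|X-Ty^r\|_2\le1/M$. So, with probability at least $0.99$, this distance is at most $100/M\le1/k\le1/\sqrt s$. With probability at least $0.96$ we thus obtain $Z\in\mathbb S$ with
\[
 \|X-Z\|_2\le\eta:=11/\sqrt s .
\]

Second, apply Proposition~\ref{prop:eigen} with $q=\lfloor s/k\rfloor$ to $(X,Z)$ and to $(-X,-Z)$. If $u_+$ and $u_-$ are the results, take $\kappa u_+u_+^\top$ and $-\kappa u_-u_-^\top$ as candidates. If the first step was successful, then with probability at least $0.96$ the value of $f$ at one of them is at least
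\[
 \kappa\|X\|_\op-442\,\kappa\,\eta\,q^{-5/2}\ge\kappa\|X\|_\op-C\kappa\,k^{5/2}s^{-3}.
\]

Third, apply Lemma~\ref{lem:heavy} to the vector $(\langle X,E_i\rangle)_{i\le M}$, and take $\pm E_i$ as candidates for all listed $i$. If $\tau:=\|X\|_\infty>\kappa\|X\|_\op$, then
\[
 \|X\|_2^2\le k\|X\|_\op^2\le k\tau^2/\kappa^2\le s\tau^2 .
\]
In this case, one of these candidates has the value $\|X\|_\infty$ with probability at least $0.99$.

By \eqref{eq:sup}, with probability at least $1/2$ some candidate $x$ satisfies
\begin{equation}\label{eq:good}
 S(f)-f(x)\le\theta+C\kappa\,k^{5/2}s^{-3}.
\end{equation}
A product of $X$ with a vector costs $k$ function values, and $\ln\ln N\le C\ln k$. Hence one run, including the evaluation of all candidates, costs at most $Cs\ln^2k$.

We perform $\lceil4\log_2k\rceil$ independent runs and return the best point among all candidates and the origin. The error never exceeds $1$, and \eqref{eq:good} fails with probability at most $k^{-4}$. Finally, $k^{-4}\le k^3s^{-7/2}\le\kappa k^{5/2}s^{-3}$.
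\end{proof}

\subsection{The Lower Bound}

Against a deterministic algorithm we erase all side information that it looks at. It is then left with a section of a Euclidean ball. The averaging below is the deterministic counterpart of the elementary lower bound in \cite[Section~4.2]{HKNPU}.

\begin{prop}\label{prop:lower}
Let $F=F(k,\kappa,\theta)$ and $m\le k^2/4$. Then $\edet_m(S,F)\ge1/6$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_m$ be the points that a given algorithm uses for the zero function. Let $\Pi$ be the orthogonal projection of $\mathbb S$ onto the orthogonal complement of those $x_j$ that lie in $D_0$. We have
\[
 \sum_{i=1}^M\|\Pi E_i\|_2^2=\operatorname{rank}\Pi\ge M-m\ge M/2,
\]
so $\|\Pi E_i\|_2\ge1/\sqrt2$ for some $i$. The matrix $X=\Pi E_i/(2\|\Pi E_i\|_2)$ satisfies $\|X\|_2=1/2$ and $\langle X,E_i\rangle\ge1/\sqrt8>1/3$. By \eqref{eq:net} there is $y$ with $\|y\|_1\le1$ and $Ty=X$.

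Put $y^r=0$ if $D_r\setminus\{0\}$ contains one of the points $x_j$, and $y^r=y$ otherwise. The first case occurs for at most $m$ indices $r$, so $\xi=(X,y^1,\dots,y^R)$ satisfies \eqref{eq:class}. The function $f_\xi$ vanishes at $x_1,\dots,x_m$. Hence the algorithm returns the same number for $f_\xi$ and for $0$, although $S(f_\xi)-S(0)>1/3$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $k=\lceil2\sqrt{m+1}\,\rceil$. For any $\kappa$ and $\theta$, Proposition~\ref{prop:lower} gives $\edet_{m+1}(S,F)\ge1/6$. By \eqref{eq:SvsOPT}, this implies the lower bound for both problems.

Put $s=\lfloor(n-1)/(C_1\ln^3k)\rfloor\le k^2$. Since $k\le Cn^{3/4}$, we have $s\ge600k$ for all $n$ beyond an absolute constant. For these $n$ we take $\kappa=\sqrt{k/s}$ and $\theta=k^{-4}$. Proposition~\ref{prop:upper} yields
\[
 \eran_{n-1}(\OPT,F)\le Ck^3s^{-7/2}\le Cm^{3/2}n^{-7/2}\ln^{11}n ,
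\]
and \eqref{eq:SvsOPT} gives the upper bound for both problems. For the remaining $n$ we take $\kappa=\theta=1$ and use that the minimal errors are at most $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:single}]
Put $\gamma=2/(\alpha+2)\le2/5$, and let $k$ run through the numbers $2^j$ with $j\ge50$. Let $d_k>k^2$ be the dimension $d$ that belongs to $k$, and let
\[
 F_k=F\big(k,\ k^{\gamma-1/2},\ d_k^{-\alpha-2}\big).
\]
The domain of $F$ is the disjoint union of the domains of the $F_k$, which we call blocks. The class $F$ consists of all functions whose restriction to block $k$ lies in $k^{-2\alpha}F_k$ for every $k$. Consider the functions supported on the first block with $k^2\ge4(n+1)$. Proposition~\ref{prop:lower} and \eqref{eq:SvsOPT} then show that $\edet_n(P,F)\succcurlyeq n^{-\alpha}$.

By \eqref{eq:SvsOPT}, it suffices to prove the upper bounds for $\OPT$. Given an integer $s\ge2$, we treat block $k$ as follows.
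\begin{enumerate}
\item[(a)] If $d_k\le s$, we determine $f$ on the block from $d_k$ values and maximize it exactly.
\item[(b)] If $k^2\le s<d_k$, we determine $X$ from at most $k^2$ values and maximize over $D_0$. By \eqref{eq:sup}, the error on the block is at most $d_k^{-\alpha-2}\le s^{-\alpha-2}$.
\item[(c)] If $k^{2-2\gamma}\le s<k^2$, then $s\ge k^{6/5}\ge600k$ and Proposition~\ref{prop:upper} applies. Since $2+\gamma<2\alpha$, the expected error on the block is at most
\[
 s^{-\alpha-2}+Ck^{2+\gamma-2\alpha}s^{-3}\le Cs^{-\alpha-2+\gamma/2}.
\]
\item[(d)] If $s<k^{2-2\gamma}$, we ignore the block. On it, $|f|\le k^{-2\alpha}\le s^{-\alpha/(1-\gamma)}=s^{-\alpha-2}$.
\end{enumerate}
We return the best point among those found and the origin of the first block, where $f$ vanishes. All blocks in (a)--(c) have $k\le s$, so there are at most $\log_2s$ of them. The cost is at most $Cs\ln^4s$, and the expected error is at most $Cs^{-\alpha-2+\gamma/2}\ln s$. Since $\gamma/2<1/\alpha$, the bound for $\eran_n$ follows.

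If we also ignore the blocks in (c), the algorithm is deterministic. Its error is at most $s^{-\alpha}$. Its cost is at most $Cs$, because $d_k$ and $k^2$ grow at least geometrically in $j$. This gives $\edet_n(P,F)\preccurlyeq n^{-\alpha}$.
\end{proof}

\section{Limits of randomization}\label{sec:limits}

\noindent
We finally prove Theorem~\ref{thm:general} by comparing both errors with geometric quantities. For a class $F$, let
\[
 g_n=\inf_{x_1,\dots,x_n\in D}\ \sup\big\{\|f\|_\infty\colon f\in F,\ f(x_1)=\dots=f(x_n)=0\big\}.
\]
The Bernstein width $b_n$ is the supremum of all $\varrho$ such that $F$ contains the centered ball of radius $\varrho$ of some $(n+1)$-dimensional subspace of $B(D)$. It is zero if there is no such subspace. If $f,f'\in F$ agree at $x_1,\dots,x_n$, then $(f-f')/2$ lies in $F$ and vanishes at these points. Solving the problem for any function in $F$ that fits the data therefore shows that
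\begin{equation}\label{eq:detg}
 \edet_n(P,F)\le4g_n,\qquad P\in\{S,\OPT\}.
\end{equation}

The following lemma uses the determinant technique of Mityagin and Henkin~\cite{MH63} and Pietsch~\cite{Pi74}, see also~\cite{KNU25}.

\begin{lemma}\label{lem:widths}
For all integers $\ell>n\ge1$ we have
\[
 g_n\le(n+1)^2\,b_n\qquad\text{and}\qquad g_{n+\ell}\le\ell\,(n+1)^{2n/\ell}\,b_n .
\]
\end{lemma}

\begin{proof}
Intersecting $F$ with the ball of radius $t$ replaces $g_n$ by $\min\{g_n,t\}$ and does not increase $b_n$. For the first inequality we may thus assume that $F$ is bounded and that $g_n>0$. Let $\Delta_0=1$, and let $\Delta_j$ be the supremum of $|\det(f_a(x_b))_{b,a\le j}|$ over all $f_a\in F$ and $x_b\in D$. Adding a function that vanishes at $x_1,\dots,x_j$ shows that $\Delta_{j+1}\ge g_j\Delta_j$. In particular, $\Delta_j>0$ for $j\le n+1$.

Let $A=(f_a(x_b))_{b,a\le n+1}$ be invertible. By Cramer's rule, the entries of $A^{-1}$ are bounded by $\Delta_n/|\det A|$. So every $f=\sum_ac_af_a$ satisfies
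\[
 \|c\|_1\le\frac{(n+1)^2\Delta_n}{|\det A|}\,\|f\|_\infty .
\]
Since $\|c\|_1\le1$ implies $f\in F$, we obtain $(n+1)^2b_n\ge\Delta_{n+1}/\Delta_n\ge g_n$.

For the second inequality we may assume $b_n<\infty$. Let $0<g<g_{n+\ell}$ and $H>(n+1)^2b_n$. Choose $n$ points such that every $f\in F$ vanishing at them has norm at most $H$. Among these functions choose successively $f_1,\dots,f_\ell$, and points $x_1,\dots,x_\ell$, with $f_a(x_b)=0$ for $b<a$ and $|f_a(x_a)|>g$. The triangular matrix $A=(f_a(x_b))_{b,a\le\ell}$ has $|\det A|\ge g^\ell$, and its largest singular value is at most $\ell H$.

Let $s_{n+1}$ be its $(n+1)$st largest singular value. For $c$ in the span of the first $n+1$ right singular vectors and $f=\sum_ac_af_a$, we have
\[
 s_{n+1}\|c\|_1\le\sqrt\ell\,\|Ac\|_2\le\ell\,\|f\|_\infty .
\]
This shows $s_{n+1}\le\ell b_n$. Hence $g^\ell\le(\ell H)^n(\ell b_n)^{\ell-n}$, and the claim follows by letting $H$ decrease to $(n+1)^2b_n$.
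\end{proof}

It remains to bound the randomized error from below. In the first part of the next lemma, only a single direction stays unobserved. To make use of it, we adapt the distribution of the input to the asymmetry of $S$.

\begin{lemma}\label{lem:bernstein}
For all $n\in\IN$ we have
\[
 \eran_n(S,F)\ge c\,n^{-4}\,b_n\qquad\text{and}\qquad \eran_n(S,F)\ge c\,n^{-1}\,b_{4n}.
\]
This remains true for algorithms that use arbitrary linear measurements.
\end{lemma}

\begin{proof}
By scaling, we may assume that $F$ contains the unit ball $B_E$ of a subspace $E$ of dimension $d$, where $d=n+1$ in the first part and $d=4n+1$ in the second. We have to prove the lower bounds $c\,d^{-4}$ and $c\,d^{-1}$, respectively. Put $h=1/(4d)$.

Following Bakhvalov, we fix the random element and bound the average error for $f$ uniformly distributed in a convex body $K\subset E$. We may assume that the algorithm always takes the full number of measurements, and that these are orthonormal for some Euclidean structure on $E$. By Fubini's theorem, applied to one measurement after the other, the conditional distribution of $f$ given the data is uniform on the corresponding affine section of $K$.

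\emph{Part 1.} On $E$, the functional $S$ is the support function of the closed convex hull $L\subset E^*$ of the point evaluations. Let $\lambda$ be the centroid of $L$ within its affine hull, and put $\psi=S-\lambda\ge0$. The classical inclusion $-(L-\lambda)\subseteq d\,(L-\lambda)$ gives $\psi(-f)\le d\,\psi(f)$. Therefore
\[
 \|f\|_\infty=\max\{S(f),S(-f)\}\le|\lambda(f)|+d\,\psi(f).
\]
It follows that
\[
 K=\{f\in E\colon\psi(f)\le1,\ |\lambda(f)|\le8d\}
\]
is a convex body contained in $9d\,B_E$. By another scaling, it suffices to show that the average error on $K$ is at least $c\,d^{-3}$.

After $d-1$ measurements, the section is a chord $[f_0,f_1]$ of $K$. With probability at least $(1-h)^d\ge3/4$, it contains a point $f=(1-t)f_0+tf_1$ of $(1-h)K$. We claim that $S$ then oscillates by at least $h$ on the chord. If $|\lambda(f_i)|=8d$ for one of the endpoints, then $|\lambda(f_i)-\lambda(f)|\ge8dh=2$. Since $0\le\psi\le1$ on $K$, this gives $|S(f_i)-S(f)|\ge1$. Otherwise $\psi(f_0)=\psi(f_1)=1$, and
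\[
 (1-t)S(f_0)+tS(f_1)-S(f)=1-\psi(f)\ge h .
\]
This proves the claim.

Parametrized by $[0,1]$, the restriction of $S$ to the chord is $18d$-Lipschitz. By the claim, it differs from the output by at least $h/2$ at some point. The conditional average error is thus at least $(h/2)^2/(36d)$, and the average error is at least $c\,d^{-3}$.

\emph{Part 2.} We run the algorithm on $f$ and on $-f$ and take the larger result. This estimates $\|f\|_\infty$ from $2n$ measurements with at most twice the error. We take $K=B_E$. Given the data, $f$ is uniform on a section $K'$ parallel to a subspace $V$ of dimension $d'=d-2n\ge d/2$. Let $K''=K'\cap(1-h)B_E$. We have
\[
 \tfrac12(K'-K')\subseteq B_E\cap V\qquad\text{and}\qquad K''+h\,(B_E\cap V)\subseteq K' .
\]
By the Brunn--Minkowski inequality, the first inclusion gives $\vol K'\le\vol(B_E\cap V)$, and then the second gives $\vol K''\le(1-h)^{d'}\vol K'$. So $\|f\|_\infty>1-h$ holds with conditional probability at least $1-e^{-1/8}\ge1/10$.

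If the output is at most $1-3h/2$, the error therefore exceeds $h/2$ with conditional probability at least $1/10$. Otherwise it exceeds $h/2$ whenever $\|f\|_\infty\le1-2h$. Integrating over the data, we see that the error exceeds $h/2$ with probability at least
\[
 \frac1{10}\,\IP\big[\|f\|_\infty\le1-2h\big]=\frac{(1-2h)^d}{10}\ge\frac1{20}.
\]
The average error is at least $h/40$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
By \eqref{eq:detg} and the first inequalities of Lemmas~\ref{lem:widths} and~\ref{lem:bernstein},
\[
 \edet_n(S,F)\le4(n+1)^2b_n\le Cn^6\,\eran_n(S,F).
\]
For (ii), put $n'=4(n+1)$ and $\ell=\lceil n'\ln(n'+1)\rceil$, and let $m\ge n'+\ell$. By \eqref{eq:detg} and the second inequalities of the two lemmas,
\[
 \edet_m(P,F)\le4g_{n'+\ell}\le4e^2\,\ell\,b_{n'}\le Cn^2\ln(n+1)\,\eran_{n+1}(S,F).
\]
Finally, $\eran_{n+1}(S,F)\le\eran_n(P,F)$ by monotonicity and \eqref{eq:SvsOPT}.
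\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO11}
A.~Andoni, R.~Krauthgamer, and K.~Onak.
Streaming algorithms via precision sampling.
In \emph{Proc. 52nd IEEE Symposium on Foundations of Computer Science}, 363--372, 2011.

\bibitem{HMT11}
N.~Halko, P.-G.~Martinsson, and J.~A.~Tropp.
Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions.
\emph{SIAM Rev.} 53:217--288, 2011.

\bibitem{HKNPU}
A.~Hinrichs, D.~Krieg, E.~Novak, J.~Prochno, and M.~Ullrich.
Random sections of ellipsoids and the power of random information.
\emph{Trans. Amer. Math. Soc.} 374:8691--8713, 2021.

\bibitem{IPW11}
P.~Indyk, E.~Price, and D.~P.~Woodruff.
On the power of adaptivity in sparse recovery.
In \emph{Proc. 52nd IEEE Symposium on Foundations of Computer Science}, 285--294, 2011.

\bibitem{Kr26}
D.~Krieg.
Randomized versus deterministic optimization for convex and symmetric input classes.
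arXiv:2611.37642, 2026.

\bibitem{KNU25}
D.~Krieg, E.~Novak, and M.~Ullrich.
On the power of adaption and randomization.
\emph{Forum Math. Sigma} 13, 2025.

\bibitem{KW92}
J.~Kuczy\'nski and H.~Wo\'zniakowski.
Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start.
\emph{SIAM J. Matrix Anal. Appl.} 13:1094--1122, 1992.

\bibitem{KNW24}
R.~J.~Kunsch, E.~Novak, and M.~Wnuk.
Randomized approximation of summable sequences -- adaptive and non-adaptive.
\emph{J. Approx. Theory} 304:106056, 2024.

\bibitem{MH63}
B.~S.~Mityagin and G.~M.~Henkin.
Inequalities between $n$-diameters (in Russian).
\emph{Proc. Seminar on Functional Analysis} 7, Voronezh, 97--103, 1963.

\bibitem{MS93}
R.~B.~Morgan and D.~S.~Scott.
Preconditioning the Lanczos algorithm for sparse symmetric eigenvalue problems.
\emph{SIAM J. Sci. Comput.} 14:585--593, 1993.

\bibitem{No88}
E.~Novak.
\emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}.
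Lecture Notes in Math. 1349, Springer, 1988.

\bibitem{Pi74}
A.~Pietsch.
$s$-Numbers of operators in Banach spaces.
\emph{Studia Math.} 51:201--223, 1974.

\bibitem{Wa84}
G.~W.~Wasilkowski.
Some nonlinear problems are as easy as the approximation problem.
\emph{Comput. Math. Appl.} 10:351--363, 1984.

\end{thebibliography}

\end{document}
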